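\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hQ}{\widehat{Q}_P}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{\bf Late Scrambling in Capped BTZ Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the supersymmetric microstate geometries studied so far, infalling probes meet large tidal forces while a sizeable fraction of the BTZ throat still lies below them. We show that this fraction can be made arbitrarily small, but that the forces cannot be removed from the cap. For every integer $L$ we construct a scaling family of smooth, horizonless, stably causal geometries, asymptotic to AdS$_3\times S^3$, whose multipole moments of orders $1$ to $L$ vanish exactly. The $r^{-6}$ tidal term of superstrata is then replaced by a term of order at most $r^{-2L-6}$, which matters only in the lowest $2/(L+3)$ of the throat. We also prove a lower bound on the tidal force in any smooth BPS cap with a Gibbons-Hawking base and a two-torus of isometries, whatever its multipoles. The bound grows as the square of the redshift, and the new geometries attain it up to a constant factor.
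\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Microstate geometries and tidal forces}

A microstate geometry has the charges of a black hole but ends in a smooth cap where the horizon would have been. For the supersymmetric D1-D5-P black hole, the two main constructions are bubbled geometries \cite{BW05,BGL,BWW} and superstrata \cite{strata}. Both include scaling families, which follow the extremal BTZ solution down a long AdS$_2\times S^1\times S^3$ throat. The throat runs from $r\sim\sqrt{Q_P}$, where $Q_P$ is the momentum charge, to a cap at $r\sim a$. We label a position in it by the fraction, $\alpha$, of its proper length that lies below:
\begin{equation}
r=a^{1-\alpha}\,Q_P^{\alpha/2}\,.
\label{alpha}
\end{equation}

A probe dropped into such a throat becomes highly boosted. Tyukov, Walker and Warner \cite{TWW} found that in a superstratum it feels very large tidal forces well above the cap. Bena, Martinec, Walker and Warner \cite{BMWW} traced this to a term
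\begin{equation}
|\cA|\sim \frac{E^2\,Q_P\,a^2}{r^6}
\label{old}
\end{equation}
in the norm of the tidal tensor, where $E$ is the energy of the probe per unit mass. They argued that this ``early scrambling'' occurs in every capped BTZ geometry. For a probe released at the top of the throat, (\ref{old}) dominates the BTZ value for $\alpha<\frac23$, and in the deepest superstrata it reaches the Planck scale at $\alpha=\frac12$. The resulting excitation of strings was computed in \cite{MW,CHL}.

\subsection{Delaying the onset}

The closest earlier work is that of Bena, Houppe and Warner \cite{BHW}, who introduced the idea of softening the tides by cancelling multipole moments. They removed (\ref{old}) in a five-center bubbled geometry with a $\mathbb{Z}_2$ symmetry. That solution retains a quadrupole, and they found that the forces still become large far from the microstructure. More recently, Heidmann and Patashuri \cite{HP} found that large tides are confined near the cap in certain non-supersymmetric Schwarzschild-like solutions, and contrasted this with the supersymmetric geometries.

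Two questions remain. The first is how far the onset can be delayed in a smooth supersymmetric geometry. This is not simply a matter of choosing sources, because the bubble equations tie the positions of the centers to their fluxes, and most choices produce closed time-like curves. The second is whether a sufficiently well-arranged cap could avoid large tidal forces altogether. The examples in \cite{BHW} suggest that it cannot, but they do not prove it.

\subsection{Overview of the results}

Let $\hQ$ be the momentum charge with the contribution of rotation subtracted, and let probes be released from rest at a fixed radius $r_*\ge \hQ^{1/2}$.

Our first result is that early scrambling can be confined to an arbitrarily small part of the throat. For every $L\ge1$ we construct a family of smooth, horizonless, stably causal solutions with $O(L^2)$ centers, in which $a\to0$ while the charges tend to finite, non-zero values. Every probe in these solutions obeys
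\begin{equation}
\left|\,|\cA|-\frac{\sqrt2}{\sqrt{Q_1Q_5}}\,\right|\le C_L\,\frac{E^2\,\hQ\,a^{2L+2}}{r^{2L+6}}\,,\qquad C_L\,a\le r\le r_*\,,
\label{resultA}
\end{equation}
during its descent, with $C_L$ independent of $a$. The subtracted constant is the BTZ value. As $a\to0$, the tides therefore become those of the black hole for all
\begin{equation}
\alpha>\frac{2}{L+3}\,.
\label{onset}
\end{equation}
In this counting, the superstrata of \cite{BMWW} have $L=0$ and the solution of \cite{BHW} has $L=1$.

Our second result is a bound that does hold universally. Consider any smooth BPS cap with a Gibbons-Hawking (GH) base and a two-torus of isometries. This class contains the bubbled geometries and the single-mode superstrata. If the geometry is close to BTZ down to a radius $r_1\ll\hQ^{1/2}$, and the cap lies below $r_1$, then some probe feels
\begin{equation}
|\cA|>\frac{E^2\,\hQ}{36\,r_1^4}
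\label{resultB}
\end{equation}
at a point with $r\le 3r_1$. The precise hypotheses are in Section \ref{ss:bound}. In a scaling family one can take $r_1$ to be a fixed multiple of $a$. The largest force in the new geometries is of order $E^2\hQ/a^4$, so neither the power in (\ref{resultB}) nor the location of the force can be improved.

Section \ref{sec:BTZ} describes the class of geometries and collects the known results that we use. Section \ref{sec:MG} constructs the new solutions. Section \ref{sec:probes} derives (\ref{resultA}) and (\ref{resultB}), and Section \ref{sec:disc} discusses their scope.

\section{Capped BTZ geometries}
\label{sec:BTZ}

\subsection{The six-dimensional solutions}
\label{ss:class}

We work in six-dimensional $(1,0)$ supergravity coupled to any number of tensor multiplets. The Einstein-frame metric of a BPS solution can be written as \cite{GMR,LV}
\begin{equation}
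ds_6^2=\frac1{\sqrt{\cP}}\Big[-2(dz+B)(dt+k)+Z_3\,(dz+B)^2\Big]+\sqrt{\cP}\,ds_4^2\,,
\label{metric}
\end{equation}
where $z=t+y$ and $y\equiv y+2\pi R_y$. We take a fixed GH base,
\begin{equation}
ds_4^2=V^{-1}(d\psi+A)^2+V\,d\vec x\cdot d\vec x\,,\qquad \vec\nabla\times\vec A=\vec\nabla V\,,\qquad \rho\equiv|\vec x|\equiv\tfrac14r^2\,,
\end{equation}
with $\psi\equiv\psi+4\pi$ and hyper-K\"ahler forms $J^m=(d\psi+A)\wedge dx^m-\frac12V\epsilon_{mnp}\,dx^n\wedge dx^p$. We assume that the metric is invariant under the torus generated by $\partial_z$ and $\partial_\psi$. The other fields need not be invariant, so single-mode superstrata are included, with $V=1/\rho$.

We need two standard facts, derived in Section 2 of \cite{GMR} and extended to tensor multiplets in Section 2 of \cite{LV}. First, the Killing spinor bilinears are the nowhere-vanishing null Killing vector $\cK=\partial_t$ and the three-forms
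\begin{equation}
\Omega^m=(dz+B)\wedge J^m=-\cK^\flat\wedge I^m\,.
\label{bilinears}
\end{equation}
The $I^m$ are a quaternionic triple of complex structures on $\cK^\perp/\cK$. The $\Omega^m$ are parallel for the connection
\begin{equation}
\widehat\nabla_\mu Y^\nu=\nabla_\mu Y^\nu+G^\nu{}_{\mu\sigma}Y^\sigma\,,
\label{torsion}
\end{equation}
where $G$ is the three-form of the gravity multiplet. Second, with the same normalization of $G$, the Einstein equation is
\begin{equation}
R_{\mu\nu}=G_{\mu\rho\sigma}G_\nu{}^{\rho\sigma}+\sum_M\big(G^M_{\mu\rho\sigma}G^M_\nu{}^{\rho\sigma}+T^M_\mu T^M_\nu\big)\,,
\label{einstein}
\end{equation}
where $G^M$ and $T^M$ are the three-forms and scalar gradients of the tensor multiplets. Note that (\ref{bilinears}) implies
\begin{equation}
\Omega^m(\partial_z,\partial_\psi,\,\cdot\,)=dx^m\,.
\label{moment}
\end{equation}

\subsection{The extremal BTZ geometry}

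Define $\ell=(Q_1Q_5)^{1/4}$. The black hole, including rotation on the $S^3$, has
\begin{equation}
V=\frac1\rho\,,\quad \sqrt{\cP}=\frac{\ell^2}{4\rho}\,,\quad Z_3=1+\frac{Q_P}{4\rho}\,,\quad k=\frac{\mu_0}{\rho}(d\psi+A)\,,\quad B=0\,.
\label{BTZdata}
\end{equation}
Its metric, $g_0$, is locally AdS$_3\times S^3$ with both radii equal to $\ell$. An orthonormal frame is
\begin{equation}
\begin{gathered}
e^0=\frac{r^2\,dt}{\ell\,(r^2+\hQ)^{1/2}}\,,\qquad
e^1=\frac{(r^2+\hQ)^{1/2}}{\ell}\Big(dz-\frac{r^2\,dt}{r^2+\hQ}\Big)\,,\qquad e^2=\frac{\ell\,dr}{r}\,,\\
e^3=\tfrac12\ell\,(d\psi+A-c\,dz)\,,\qquad c\equiv\frac{16\mu_0}{\ell^4}\,,\qquad \hQ\equiv Q_P-\frac{64\mu_0^2}{\ell^4}\,,
\end{gathered}
\label{frame}
\end{equation}
together with a frame $e^4,e^5$ on a two-sphere of radius $\ell/2$. We assume $\hQ>0$. The connection coefficients of this frame are bounded by a pure number times $1/\ell$.

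We say that a metric $g$ is \emph{$\delta$-close to BTZ to order $p$} if the frame components of $\ell^j\nabla_0^j(g-g_0)$ are at most $\delta$ for $0\le j\le p$.

\subsection{Bubbled geometries}
\label{ss:bubbled}

A bubbled geometry \cite{BW05,BGL,BWrev} has centers $\vec x_i$ with GH charges $q_i=\pm1$ and flux parameters $\kappa^I_i$, $I=1,2,3$. With $r_i=|\vec x-\vec x_i|$, and $(I,J,K)$ a permutation of $(1,2,3)$, the harmonic functions are
\begin{equation}
V=\sum_i\frac{q_i}{r_i}\,,\quad K^I=\sum_i\frac{q_i\kappa_i^I}{r_i}\,,\quad L_I=\delta_{I3}-\sum_i\frac{q_i\kappa_i^J\kappa_i^K}{r_i}\,,\quad M=\sum_i\frac{q_i\kappa_i^1\kappa_i^2\kappa_i^3}{2r_i}\,.
\end{equation}
They determine the metric through
\begin{equation}
\begin{gathered}
Z_I=L_I+\frac{K^JK^K}{V}\,,\qquad \cP=Z_1Z_2\,,\qquad B=\frac{K^3}{V}(d\psi+A)+\sigma\,,\qquad \vec\nabla\times\vec\sigma=-\vec\nabla K^3\,,\\
k=\mu\,(d\psi+A)+\varpi\,,\qquad \mu=\frac{K^1K^2K^3}{V^2}+\frac{1}{2V}\sum_IK^IL_I+M\,,\\
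\vec\nabla\times\vec\varpi=V\vec\nabla M-M\vec\nabla V+\tfrac12\sum_I\big(K^I\vec\nabla L_I-L_I\vec\nabla K^I\big)\,.
\end{gathered}
\label{BPSsol}
\end{equation}
The root $\sqrt\cP$ has the sign of $V$. Completing squares shows that the part of the metric orthogonal to the torus is
\begin{equation}
V\sqrt{\cP}\,\Big[d\vec x\cdot d\vec x-\cQ^{-1}(dt+\varpi)^2\Big]\,,\qquad \cQ\equiv Z_1Z_2Z_3V-\mu^2V^2\,.
\label{reduced}
\end{equation}

We rely on the standard regularity analysis \cite{BW05,BGL,BWrev,GW,BBW}, which gives the following. Suppose that:
\begin{itemize}
\item[(a)] the source of $\vec\nabla\times\vec\varpi$ has no delta-function divergence at the centers (the \emph{bubble equations});
\item[(b)] $Z_IV>0$ and $\cQ>|\vec\varpi|^2$ away from the centers, and each $Z_IV$ has a simple pole at every center;
\item[(c)] every $\kappa^3_i$ is an integer multiple of $R_y/2$.
\end{itemize}
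Then the solution is smooth and horizonless, and $t$ is a global time function, so that it is stably causal. Under (a), one can choose $\vec\varpi$ to be bounded near the centers.

It is useful to make an $SO(2,2)$ symmetry manifest. On $\mathbb{R}^{2,2}$ use the product $\bX\cdot\bY=X^1Y^2+X^2Y^1-X^0Y^3-X^3Y^0$, and define
\begin{equation}
\bV=(V,K^1,K^2,-L_3)\,,\qquad \bK=(K^3,-L_2,-L_1,2M)\,.
\end{equation}
Substituting in (\ref{BPSsol}) and (\ref{reduced}) gives
\begin{equation}
2Z_3V=\bV^2\,,\qquad 4\cQ=\bV^2\bK^2-(\bV\cdot\bK)^2\,,\qquad 2\,\vec\nabla\times\vec\varpi=\bK\cdot\vec\nabla\bV-\bV\cdot\vec\nabla\bK\,.
\label{SO22}
\end{equation}
A center contributes $q_i\bm\nu_i/r_i$ to $\bV$ and $q_i\kappa^3_i\bm\nu_i/r_i$ to $\bK$, where $\bm\nu=(1,\kappa^1,\kappa^2,\kappa^1\kappa^2)$. The constant in $L_3$ contributes $\mathbf e=(0,0,0,-1)$ to $\bV$. These vectors obey
\begin{equation}
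\bm\nu_i\cdot\bm\nu_j=-(\kappa^1_i-\kappa^1_j)(\kappa^2_i-\kappa^2_j)\,,\qquad \mathbf e\cdot\bm\nu_i=1\,,\qquad \mathbf e^2=0\,.
\end{equation}

\section{The microstate geometries}
\label{sec:MG}

The construction starts from four species of centers that exert no forces on one another. They are obtained from the marginally bound D6-D2-D2-D2 system by generalized spectral flows \cite{BBW}, much as smooth centers were obtained from three species of supertubes in \cite{Heidmann}. We then detune the fluxes slightly, which binds the centers on two concentric shells. Spherical shells of BPS charge go back to \cite{Denef}, and adjusting the fluxes to suit a chosen arrangement of centers is the strategy of \cite{ARR}.

\subsection{The centers and their fluxes}

Fix a positive integer $n$, lengths $b_1,b_2>0$ and a number $\varepsilon>0$, and write $b^2=b_1b_2$. The scaling parameter is $\lambda\equiv a^2/4$. There are $4n+1$ centers:
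\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccccc}
\hline
species & number & $q$ & position & $\kappa^1$ & $\kappa^2$ & $\kappa^3$\\
\hline
1 & $n$ & $+1$ & $\varepsilon\lambda\,\vec u_i$ & $0$ & $0$ & $\frac12(n+1)R_y$\\
2 & $2n$ & $-1$ & $\varepsilon\lambda\,\vec u_i$ & $b_1$ & $b_2$ & $\frac12(n+1)R_y$\\
3 & $1$ & $+1$ & $0$ & $p_3b_1$ & $(1-p_3)b_2$ & $\frac12nR_y$\\
4 & $n$ & $+1$ & $\lambda\,\vec w_j$ & $(1-p_4)b_1$ & $p_4b_2$ & $\frac12nR_y$\\
\hline
\end{tabular}
\end{center}
The $3n$ vectors $\vec u_i$ and the $n$ vectors $\vec w_j$ will be close to unit vectors. We call species 1 and 2 the inner shell, and species 4 the outer shell. The numbers $p_3$ and $p_4$ are the small positive roots of
\begin{equation}
b^2p_3(1-p_3)=\varepsilon\lambda\,,\qquad b^2p_4(1-p_4)=\lambda\,.
\end{equation}
One has $\sum q_i=1$ and $\sum q_i\kappa_i^3=0$, and condition (c) holds. Labelling the $\bm\nu$'s by species,
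\begin{equation}
\begin{gathered}
\bm\nu_1\cdot\bm\nu_2=-b^2\,,\qquad \bm\nu_3\cdot\bm\nu_4=b^2(1-p_3-p_4)^2\,,\\
\bm\nu_1\cdot\bm\nu_3=\bm\nu_2\cdot\bm\nu_3=-\varepsilon\lambda\,,\qquad \bm\nu_1\cdot\bm\nu_4=\bm\nu_2\cdot\bm\nu_4=-\lambda\,.
\end{gathered}
\end{equation}

Let $h_s=\sum_{i\in s}1/r_i$ be the positive potential of species $s$, and define
\begin{equation}
\begin{gathered}
\bX=h_1\bm\nu_1-h_2\bm\nu_2-n\,\mathbf e\,,\qquad \bY=h_3\bm\nu_3+h_4\bm\nu_4+(n+1)\,\mathbf e\,,\\
H=h_2-h_1\,,\qquad \Phi=n+1-\lambda\,(\varepsilon h_3+h_4)\,.
\end{gathered}
\end{equation}
Then $\bV=\bX+\bY$ and $\bK=\frac12R_y\big((n+1)\bX+n\bY\big)$, and (\ref{SO22}) becomes
\begin{align}
\cQ&=\tfrac1{16}R_y^2\,\big[\bX^2\bY^2-(\bX\cdot\bY)^2\big]\,,\label{Q}\\
\vec\nabla\times\vec\varpi&=\tfrac14R_y\,\big[\Phi\vec\nabla H-H\vec\nabla\Phi-n\vec\nabla(h_3+h_4)\big]\,,\label{curl}
\end{align}
with
\begin{equation}
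\begin{gathered}
\tfrac12\bX^2=b^2h_1h_2+nH\,,\qquad \tfrac12\bY^2=b^2(1-p_3-p_4)^2h_3h_4+(n+1)(h_3+h_4)\,,\\
\bX\cdot\bY=-H\Phi-n(h_3+h_4)\,.
\end{gathered}
\label{XY}
\end{equation}
The other two warp factors follow from $Z_IV=\delta_{I3}V-\sum_{i<j}q_iq_j(\kappa_i^J-\kappa_j^J)(\kappa_i^K-\kappa_j^K)/(r_ir_j)$:
\begin{equation}
\begin{aligned}
Z_1V&=\tfrac12R_yb_2\,\big[(1-p_3)h_1h_3+p_4h_1h_4+p_3h_2h_3+(1-p_4)h_2h_4\big]\,,\\
Z_2V&=\tfrac12R_yb_1\,\big[p_3h_1h_3+(1-p_4)h_1h_4+(1-p_3)h_2h_3+p_4h_2h_4\big]\,.
\end{aligned}
\label{Z12}
\end{equation}
Both are positive and have a simple pole at every center, wherever the centers are placed.

\subsection{Solving the bubble equations}

From (\ref{curl}), the bubble equations require $\Phi=0$ at each inner center, $\lambda H=n$ at each outer center, and $\varepsilon\lambda H=n$ at the origin. The first two conditions are
\begin{equation}
\frac1{|\vec u_i|}+\sum_j\frac1{|\vec w_j-\varepsilon\vec u_i|}=n+1\,,\qquad \sum_i\frac{q_i}{|\vec w_j-\varepsilon\vec u_i|}=-n\,.
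\label{bubble}
\end{equation}
Multiplying the first by $q_i$, summing over the inner shell and using the second gives $\sum_iq_i/|\vec u_i|=-n$, which is the condition at the origin. The scale $\lambda$ has dropped out, so each solution of (\ref{bubble}) gives a whole scaling family.

We also require that no species have multipole moments of orders $1$ to $L$. That is, for every homogeneous harmonic polynomial $P$ with $1\le\deg P\le L$,
\begin{equation}
\sum_{i\in 1}P(\vec u_i)=\sum_{i\in 2}P(\vec u_i)=\sum_{j}P(\vec w_j)=0\,.
\label{multipoles}
\end{equation}
All centers of a species carry the same charges, so (\ref{multipoles}) removes these multipoles from all eight harmonic functions at once.

We now show that (\ref{bubble}) and (\ref{multipoles}) can be solved together. A \emph{spherical $2L$-design} is a finite set of unit vectors on which every polynomial of degree at most $2L$ has the same average as on the sphere \cite{DGS}. There is a constant $c_0$ such that $2L$-designs with $n$ distinct points exist for every $n\ge c_0L^2$ \cite{BRV}. Take one such design for the $\vec w_j$. For the $\vec u_i$ take three rotated copies with no point in common, one for species 1 and two for species 2. At $\varepsilon=0$ these vectors solve both sets of equations.

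The equations are smooth near this solution, so consider their Jacobian. At $\varepsilon=0$, the equations (\ref{bubble}) read $|\vec u_i|^{-1}+\sum_j|\vec w_j|^{-1}=n+1$ and $|\vec w_j|^{-1}=1$. They do not involve the directions of the vectors, and their Jacobian with respect to the $4n$ lengths is triangular with non-zero diagonal.

The Jacobian of (\ref{multipoles}) with respect to the directions is surjective. Otherwise some non-zero linear combination, $P$, of the harmonics would have vanishing tangential gradient at all the points of one species. The square of this gradient is $|\vec\nabla P|^2-(\vec x\cdot\vec\nabla P)^2$, a polynomial of degree at most $2L$. By the design property its average on the sphere would vanish. Then $P$ would be constant on the sphere and, having zero mean, would be zero.

The full Jacobian is therefore block triangular and surjective. By the implicit function theorem, (\ref{bubble}) and (\ref{multipoles}) have an exact solution for all sufficiently small $\varepsilon>0$, with distinct centers and with $\frac12<|\vec u_i|,|\vec w_j|<2$.

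For small $L$ one can use polyhedra. Take $n=6$, with species 1 and 4 on octahedra and species 2 on a cuboctahedron, all invariant under the same octahedral group. Symmetry enforces (\ref{multipoles}) with $L=3$, and (\ref{bubble}) reduces to three equations for three radii, solved by the same argument. This solution has 25 centers. Similarly, two icosidodecahedra and a truncated icosahedron give $n=30$ and $L=5$.

For the rest of this section we fix one solution, together with $b_1$, $b_2$ and $R_y$. Implied constants may depend on these choices, but not on $\lambda$ or $\vec x$.

\subsection{The metric outside the cap}
\label{ss:outside}

For $\rho\ge4\lambda$, equation (\ref{multipoles}) says that each $h_s$ equals its monopole term up to $O(\delta/\rho)$, where
\begin{equation}
\delta\equiv\Big(\frac\lambda\rho\Big)^{L+1}=\Big(\frac ar\Big)^{2L+2}\,.
\label{delta}
\end{equation}
Acting with $\rho\,\vec\nabla$ does not change the order of the remainder. A common shift of all the $\kappa^1_i$, or of all the $\kappa^2_i$, is a gauge transformation, and we use it to remove the monopoles of $K^1$ and $K^2$. That of $K^3$ is already zero. Then
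\begin{equation}
\begin{gathered}
V=\frac{1+O(\delta)}\rho\,,\qquad Z_{1,2}=\frac{Q_{1,5}+O(\delta)}{4\rho}\,,\qquad Z_3=1+\frac{Q_P+O(\delta)}{4\rho}\,,\\
\frac{K^3}V=O(\delta)\,,\qquad \mu=\frac{\mu_0+O(\delta)}\rho+O(\delta)\,.
\end{gathered}
\label{outside}
\end{equation}

The monopole terms cancel in (\ref{curl}), leaving $O(\delta/\rho^2)$. Integrating inwards from infinity, we can choose gauges in which $\vec\varpi$, $\vec\sigma$ and the non-monopole part of $\vec A$ are all $O(\delta/\rho)$ in this region. For $\varpi$ the change of gauge is a shift of $t$ by a function of $\vec x/\lambda$, which we cut off before reaching the centers.

The solution thus approaches the black hole (\ref{BTZdata}), for which
\begin{equation}
\cQ_0=\frac{Q_1Q_5\,(4\rho+\hQ)}{64\rho^4}\,.
\end{equation}
The monopole terms in (\ref{Z12}) and (\ref{Q}) give the charges. Up to corrections of order $\lambda$,
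\begin{equation}
Q_1=2n(2n+1)R_yb_2\,,\qquad Q_5=2n(n+2)R_yb_1\,,\qquad \hQ=\frac{8n\,b^2}{(2n+1)(n+2)}\,.
\label{charges}
\end{equation}
In particular, $\hQ$ stays positive as $\lambda\to0$, so the throat is that of a black hole with non-zero horizon area.

Now restrict to $r\le r_*$, with $r_*$ fixed. In the frame (\ref{frame}), the forms $\rho\,dt$, $dz$, $d\psi+A$ and $d\vec x/\rho$ have bounded components. Inserting (\ref{outside}) in (\ref{metric}), and using $1/\sqrt\cP=O(\rho)$, one sees that each term changes by $O(\delta)$ in this frame. The same holds for its derivatives. Hence, for $2a\le r\le r_*$, the metric is $O(\delta)$-close to BTZ to second order.

\subsection{Regularity and the cap}
\label{ss:cap}

It remains to verify condition (b) for $Z_3V$ and $\cQ$. Put $\bar\rho=\rho+\lambda$, so that $h_s\ge1/(2\bar\rho)$ everywhere.

The bubble equations cancel all the poles of $\bX\cdot\bY$ in (\ref{XY}). The quantities $\lambda\,\bX\cdot\bY$ and $\lambda\vec\varpi$ are thus bounded functions of $\vec x/\lambda$ alone, and they decay at least as fast as $\lambda/\rho$. Therefore
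\begin{equation}
\bX\cdot\bY=O(1/\bar\rho)\,,\qquad \vec\varpi=O(1/\bar\rho)\,.
\end{equation}
We also have $h_1+h_2\le4\bar\rho\,h_1h_2$ and $h_3+h_4\le4\bar\rho\,h_3h_4$. For bounded $\bar\rho$, equations (\ref{SO22}), (\ref{Q}) and (\ref{XY}) then give
\begin{equation}
\begin{aligned}
Z_3V&=b^2\,(h_1h_2+h_3h_4)\,\big(1+O(\bar\rho)\big)\,,\\
\cQ-|\vec\varpi|^2&=\tfrac14R_y^2\,b^4\,h_1h_2h_3h_4\,\big(1+O(\bar\rho)\big)\,.
\end{aligned}
\label{inside}
\end{equation}
These estimates are uniform up to the centers. They establish (b) for $\rho\le\rho_0$, where $\rho_0>0$ is independent of $\lambda$, once $\lambda$ is small enough.

For $\rho\ge\rho_0$, the expansion (\ref{outside}) gives $Z_3V>0$ and
\begin{equation}
\cQ-|\vec\varpi|^2=\cQ_0+O\Big(\frac{\delta}{\rho^3}+\frac{\delta^2}{\rho^2}\Big)=\cQ_0\,\big(1+O(\lambda)\big)\,.
\end{equation}
Thus (b) holds everywhere. The solutions are smooth, horizonless and stably causal for all sufficiently small $\lambda$.

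The depth of the throat is genuinely set by $a$. By (\ref{reduced}), light follows a path in $\vec x$ in a time $\int(\sqrt\cQ\,|d\vec x|-\varpi)$. By (\ref{inside}), the time needed to reach any point of the cap from the top of the throat is of order $1/a^2$. The small multipoles are therefore not the result of hiding a parametrically deeper cap inside a shallow one.

To see the cap itself, set $\vec x=\lambda\vec x\,'$ and $t=t'/\lambda$. This gives a solution of the same form, with centers at fixed positions and with the constant in $L_3$ replaced by $\lambda$. Its data depend smoothly on $\lambda$, and (a)--(c) also hold at $\lambda=0$, where $\varpi=0$ and $\cQ\propto h_1h_2h_3h_4$. The metric on any region $r\le Ca$ therefore tends smoothly to a regular limit.

\section{Geodesics and probes}
\label{sec:probes}

In Sections \ref{ss:infall}--\ref{ss:bound} we consider a general solution of the type described in Section \ref{ss:class}. All implied constants in those subsections are pure numbers.

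\subsection{Infalling geodesics}
\label{ss:infall}

For each direction $\hat n\in S^2$ we release a probe from $\vec x=\frac14r_*^2\,\hat n$, where $r_*^2\ge\hQ$. Its unit tangent, $U$, initially has $\dot{\vec x}=0$, and it carries no momentum along the torus:
\begin{equation}
U\cdot\partial_z=U\cdot\partial_\psi=0\,.
\label{nomom}
\end{equation}
These conditions fix the geodesic up to isometries, so $\vec x(\tau)$ depends continuously on $\hat n$. This extends the radial geodesics of \cite{BMWW} to all directions.

In the black hole these probes fall radially. Their energy,\footnote{Our $E$ is conjugate to $t$, and is $\sqrt2$ times the $|E|$ of \cite{BMWW}.} boost factor and speed are
\begin{equation}
E=\frac{r_*^2}{\ell\,(r_*^2+\hQ)^{1/2}}\,,\qquad \gamma(r)=\frac{E\,\ell\,(r^2+\hQ)^{1/2}}{r^2}\,,\qquad \frac{\ell\,\dot r}{r}=-\sqrt{\gamma^2-1}\,.
\label{gamma}
\end{equation}
We keep these definitions of $E$ and $\gamma$ in the capped geometry.

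Suppose that $g$ is $\delta(r)$-close to BTZ to first order for $r_1\le r\le r_*$, where $\delta(r)$ is non-increasing and smaller than a suitable pure number. We claim that every probe falls to $r_1$, with frame components
\begin{equation}
U^0=\gamma\,\big(1+O(\delta)\big)\,,\qquad U^1,\,U^3,\,U^4,\,U^5=O(\delta\gamma)\,.
\label{descent}
\end{equation}

The vectors $\partial_z+c\,\partial_\psi$ and $\partial_\psi$ point along the frame directions 1 and 3. Hence (\ref{nomom}) and conservation of energy give the estimates for $U^0$, $U^1$ and $U^3$. For the other two components, let $\zeta$ be one of the $SU(2)$ Killing vectors of $g_0$ that rotate $\vec x$. Then
\begin{equation}
\frac{d}{d\tau}(\zeta\cdot U)=\tfrac12\,(\mathcal L_\zeta g)(U,U)=O(\delta\gamma^2)\,.
\label{angmom}
\end{equation}
The probe reaches $\gamma=2$ in a proper time $O(\ell)$, during which it follows the BTZ geodesic up to $O(\delta)$. After that, as long as its transverse velocity is below $\gamma/2$, one has $d\tau=O(\ell/\gamma)\,|dr|/r$. Since $r\gamma(r)$ is decreasing, $\int_r^{r_*}\gamma\,dr'/r'\le\gamma(r)$. Integrating (\ref{angmom}) then gives $\zeta\cdot U=O(\ell\,\delta\gamma)$. The transverse velocity is therefore $O(\delta\gamma)$ and never reaches $\gamma/2$, which proves (\ref{descent}).

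\subsection{Tidal forces in the throat}

The tidal tensor and its norm are
\begin{equation}
\cA^\mu{}_\rho=-R^\mu{}_{\nu\rho\sigma}U^\nu U^\sigma\,,\qquad |\cA|=\sqrt{\mathrm{tr}\,\cA^2}\,.
\end{equation}
It is a symmetric operator on the five-dimensional Euclidean space $U^\perp$, so $|\cA|$ bounds its eigenvalues.

Suppose now that $g$ is $\delta(r)$-close to BTZ to second order. In a $g$-orthonormal frame that differs from (\ref{frame}) by $O(\delta)$, the Riemann tensor is that of AdS$_3\times S^3$ plus $O(\delta/\ell^2)$. For any unit vector $e\in U^\perp$, the bivector $U\wedge e$ has components $O(\gamma)$. The correction to the Riemann tensor thus contributes $O(\delta\gamma^2/\ell^2)$ to $\cA$.

The AdS$_3\times S^3$ part has two eigenvalues $-(1+s^2)/\ell^2$, two eigenvalues $-s^2/\ell^2$ and one zero, where $s$ is the proper speed on the $S^3$. By (\ref{descent}), $s=O(\delta\gamma)$. Therefore
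\begin{equation}
|\cA|=\frac{\sqrt2}{\ell^2}+O\Big(\frac{\delta\,\gamma^2}{\ell^2}\Big)\,,\qquad \frac{\gamma^2}{\ell^2}=\frac{E^2\,(r^2+\hQ)}{r^4}\,.
\label{throat}
\end{equation}
For $\delta\sim a^2/r^2$ the correction has the size (\ref{old}).

\subsection{Tidal force in a general cap}
\label{ss:bound}

We now prove that there is a pure number $\delta_0>0$ with the following property. Take any solution as in Section \ref{ss:class}, and suppose that:
\begin{itemize}
\item[(i)] it is smooth, $\vec x$ is a smooth function on the whole space-time, and no probe ends at finite proper time while $\vec x$ stays bounded;
\item[(ii)] it is $\delta_0$-close to BTZ to first order for $r_1\le r\le r_*$, where $r_1^2\le\delta_0\hQ$;
\item[(iii)] some non-zero combination of $\partial_z$ and $\partial_\psi$ vanishes over a point $\vec x_c$ with $|\vec x_c|<\rho_1\equiv r_1^2/4$.
\end{itemize}
Then, at some point with $r\le3r_1$, at least one probe has
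\begin{equation}
|\cA|>\omega^2\,,\qquad \omega\equiv\frac{\gamma(r_1)}{6\,\ell}\,.
\label{claim}
\end{equation}
By (\ref{gamma}), this implies (\ref{resultB}). Condition (iii) says that there is a cap. It holds at any GH center, at a smooth round supertube, and at the origin of the base of a superstratum.

The idea is that weak tides force the probes to move almost straight through the ball $\rho\le\rho_1$, carrying a torus of almost constant size. For topological reasons one of them must hit $\vec x_c$, where the torus collapses.

\paragraph{The motion in the base.}
Let $\mathcal E=-\cK\cdot U$ be the conserved energy of a probe, and write $\cK=\mathcal E\,(U+N)$, with $N$ a unit vector in $U^\perp$. Identify $\cK^\perp/\cK$ with the four-plane orthogonal to $U$ and $N$. The $I^m$ then become two-forms on $U^\perp$ that annihilate $N$, and (\ref{bilinears}) gives $\iota_U\Omega^m=\mathcal E I^m$. For any unit vector $\hat m$, the form $\hat m\cdot\vec I$ has operator norm one. Since $G$ is totally antisymmetric, $U$ is $\widehat\nabla$-parallel along the probe, and hence so are the $I^m$.

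Reset $\tau=0$ on each probe when it reaches $r_1$, and let its position there be $\rho_1\hat m$. Choose constant linear combinations, $\eta_1$ and $\eta_2$, of $\partial_z$ and $\partial_\psi$ that have the same orientation and are orthonormal at $\tau=0$. By (\ref{nomom}) they lie in $U^\perp$ for all $\tau$. Being Killing vectors, they obey the deviation equation $\nabla_U\nabla_U\eta=\cA\,\eta$. Equation (\ref{moment}) becomes
\begin{equation}
\dot x^m=v\,I^m(\eta_1,\eta_2)\,,\qquad v\equiv\mathcal E\,|\partial_z\wedge\partial_\psi|_{\tau=0}\,.
\label{velocity}
\end{equation}

\paragraph{The initial data.}
In the black hole, $|\partial_z\wedge\partial_\psi|=\frac12(r^2+\hQ)^{1/2}$. Also, (ii) implies $\gamma(r_1)\ge1/(\sqrt2\,\delta_0)$. Using (\ref{gamma}) and (\ref{descent}), we find
\begin{equation}
v=12\,\omega\rho_1\,\big(1+O(\delta_0)\big)\,,\qquad \hat m\cdot\dot{\vec x}(0)=-v\,\big(1+O(\delta_0)\big)\,.
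\label{initial}
\end{equation}
In the black hole we may take $\eta_1\propto\partial_z+c\,\partial_\psi$ and $\eta_2\propto\partial_\psi$. At $r=r_1$ their derivatives are
\begin{equation}
\tfrac12\,d\eta_1^\flat=\frac{e^2\wedge(r^2e^1-\hQ\,e^0)}{\ell\,(r^2+\hQ)}\,,\qquad \tfrac12\,d\eta_2^\flat=\pm\frac{e^4\wedge e^5}{\ell}\,.
\end{equation}
The form $e^0\wedge e^2$ is invariant under radial boosts, and the deviation from BTZ adds $O(\delta_0/\ell)$ to these components. Contracting with (\ref{descent}) gives, for $A=1,2$,
\begin{equation}
|\nabla_U\eta_A|_{\tau=0}\le\frac1\ell\Big(1+\frac{\gamma\,r_1^2}{\hQ}+O(\delta_0\gamma)\Big)=O(\delta_0)\,\omega\,.
\end{equation}

\paragraph{Weak tides give nearly straight paths.}
Put $\theta=\omega\tau$, and suppose that $|\cA|\le\omega^2$ on a probe for $0\le\theta\le\frac13$. In a $\nabla$-parallel frame, comparison of the deviation equation with $\ddot f=\omega^2f$ gives
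\begin{equation}
|\eta_A(\tau)-\eta_A(0)|\le\cosh\theta-1+O(\delta_0)\sinh\theta\,.
\end{equation}

By (\ref{torsion}), a $\widehat\nabla$-parallel frame of $U^\perp$ rotates relative to this one at a rate given by the antisymmetric matrix $F=\iota_UG$. Every term in (\ref{einstein}) is non-negative when contracted twice with $U$. The operator norm of $F$ therefore obeys
\begin{equation}
\|F\|^2\le\tfrac12F_{ij}F_{ij}\le\tfrac12R_{\mu\nu}U^\mu U^\nu=-\tfrac12\,\mathrm{tr}\,\cA\le\tfrac{\sqrt5}2\,\omega^2<(1.06\,\omega)^2\,.
\end{equation}
This is the key consequence of supersymmetry: the flux that deflects the probe is controlled by the tidal force.

For $\theta\le\frac13$ one has $\cosh\theta-1\le0.17\,\theta$. So in the $\widehat\nabla$-parallel frame, for small enough $\delta_0$,
\begin{equation}
|\eta_A(\tau)-\eta_A(0)|\le\big(1.23+O(\delta_0)\big)\,\theta\le\tfrac54\,\theta\,.
\label{drift}
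\end{equation}
This has two consequences. First, $\frac54\theta\le\frac5{12}<\frac1{\sqrt2}$, so $\eta_1$ and $\eta_2$ remain linearly independent. By (iii), the probe does not pass over $\vec x_c$.

Second, the $I^m$ are constant in this frame, so (\ref{velocity}) gives $|\dot{\vec x}(\tau)-\dot{\vec x}(0)|\le v\,(\frac52\theta+\frac{25}{16}\theta^2)$. With $\tau_1=1/(3\omega)$, we obtain from (\ref{initial})
\begin{equation}
\hat m\cdot\big(\vec x(0)-\vec x(\tau_1)\big)\ge12\rho_1\int_0^{1/3}\Big(1-\tfrac52\theta-\tfrac{25}{16}\theta^2\Big)d\theta-O(\delta_0)\rho_1=\Big(\tfrac{227}{108}-O(\delta_0)\Big)\rho_1>2\rho_1\,.
\label{across}
\end{equation}

Similarly, $|\dot{\vec x}|\le v(1+\frac54\theta)^2$, so the probe travels less than $6\rho_1$ in the base during this interval. This last estimate holds up to the first time at which $|\cA|\le\omega^2$ fails. Any such first failure with $\tau\le\tau_1$ thus occurs at $\rho<7\rho_1$, and so at $r<3r_1$.

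\paragraph{The topological obstruction.}
Suppose that every probe had $|\cA|\le\omega^2$ for $0\le\tau\le\tau_1$. None would pass over $\vec x_c$, so
\begin{equation}
f_\tau(\hat n)=\frac{\vec x(\tau)-\vec x_c}{|\vec x(\tau)-\vec x_c|}
\end{equation}
would be a continuous family of maps $S^2\to S^2$. The map $\hat n\mapsto\hat m$ has degree $+1$, because the fall from $r_*$ to $r_1$ deforms the identity into it.

Since $|\vec x_c|<\rho_1$, we have $f_0\cdot\hat m>0$, and so $f_0$ is homotopic to $\hat m$ and has degree $+1$. By (\ref{across}), we have $f_{\tau_1}\cdot\hat m<0$, and so $f_{\tau_1}$ is homotopic to $-\hat m$ and has degree $-1$. This contradiction proves (\ref{claim}).

The black hole escapes the argument because it violates (iii). Its probes do converge on $\vec x=0$, but that locus is a horizon on which the torus has finite size.

\subsection{Tidal stress in the new geometries}

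By Section \ref{ss:outside}, the new geometries satisfy the hypotheses of (\ref{throat}) for $C_La\le r\le r_*$, with $\delta(r)$ a constant multiple of $(a/r)^{2L+2}$. This proves (\ref{resultA}). For a probe released at $r_*^2=\hQ$, and at the position (\ref{alpha}), the result is
\begin{equation}
|\cA|=\frac{\sqrt2}{\sqrt{Q_1Q_5}}\left[1+O\Big(\big(\hQ/a^2\big)^{2-(L+3)\alpha}\Big)\right]\,,
\end{equation}
which gives (\ref{onset}). The 25-center octahedral solution already has the tides of the black hole above $\alpha=\frac13$, and the 121-center icosahedral solution has them above $\alpha=\frac14$.

In the cap we use the rescaled coordinates of Section \ref{ss:cap}, in which the curvature is bounded uniformly in $\lambda$ and the probe has energy $\mathcal E/\lambda$. By (\ref{nomom}) and (\ref{reduced}), this energy is measured by the part of $\partial_{t'}$ orthogonal to the torus. That vector is time-like, with norm squared $-V\sqrt\cP/\cQ$, which is bounded away from zero by (\ref{Z12}) and (\ref{inside}). The boost of the probe is therefore $O(1/\lambda)$, and $|\cA|=O(1/\lambda^2)$. The bound on the boost also shows that the probes cannot end in the cap, as required in (i).

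Conditions (ii) and (iii) hold with $r_1$ a fixed multiple of $a$. Combining the upper bound with (\ref{resultB}), the maximum over all probes in the cap region obeys
\begin{equation}
c_L\,\frac{E^2\hQ}{a^4}\le\max|\cA|\le C_L'\,\frac{E^2\hQ}{a^4}\,,
\end{equation}
with positive constants that are independent of $a$.

\section{Discussion}
\label{sec:disc}

The tidal force in a capped BTZ geometry has a model-dependent part and a universal part. The tail that extends up the throat is bounded by the first non-vanishing multipole, and smoothness and causality allow that multipole to be of arbitrarily high order. No fixed fraction of the throat must be violent. The force at the cap, of order $E^2\hQ/a^4$, cannot be tuned away in any geometry covered by Section \ref{ss:bound}. It is the value that (\ref{old}) takes at $r\sim a$, so the estimate of \cite{BMWW} is universal at the cap even though it is not universal above it.

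The new geometries are special, and we do not suggest that they are typical. They also cover only a restricted range of charges. In terms of quantized charges, (\ref{charges}) gives
\begin{equation}
\frac{\widehat N_P}{N_1N_5}=\frac{\hQ R_y^2}{Q_1Q_5}=\frac{2}{n(2n+1)^2(n+2)^2}\,.
\end{equation}
This ratio is independent of $N_1N_5$, so the black holes are macroscopic, but it decreases with $L$ and they rotate close to the maximal rate. We have not shown that every extremal BTZ black hole admits such caps, and we have not controlled the growth of $C_L$ with $L$.

Our analysis is classical. Since $\varepsilon$ and $\lambda$ range over intervals, one can choose $p_3$ and $p_4$ rational, and then make the three-form fluxes integral by a suitable choice of large $b_1$ and $b_2$. At fixed $N_1$ and $N_5$, quantization limits the depth of the throat.

The lower bound applies to at least one probe, and by continuity to an open set of release directions. It does not assert that every probe is disrupted. Its proof uses the torus of isometries, so it does not cover general multi-mode superstrata. The ingredients (\ref{bilinears})--(\ref{einstein}) have counterparts in every BPS solution, and it would be interesting to find a replacement for (\ref{velocity}) that needs no isometry.

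Finally, a string falling into one of the new geometries feels the tides of the black hole until it is close to the cap. These solutions therefore offer a way to test whether the tidal trapping found in \cite{MW} depends on the long tail in the throat, or only on the unavoidable force at its end.

\end{document}
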